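\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\RQ}{\mathcal R_Q}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Large perturbations of vortices in Manton's model on $\HH^2$]{Large equivariant perturbations of vortices in Manton's Chern--Simons--Schr\"odinger system on the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the self-dual Manton system on a hyperbolic plane under equivariance of degree $m\geq1$. Landoulsi and Shahshahani showed that, for curvature $-1$, the vortex is asymptotically stable under perturbations that are small in $H^1$. For every curvature $\leq-\frac12$ we prove that all $H^1$ perturbations are global, and that smallness in the scaling-critical space $L^2$ suffices for scattering to the vortex, however large the energy. When the curvature is sufficiently negative, depending only on $m$, we remove the smallness assumption altogether: every finite energy solution scatters to the vortex. The main new tool is an inequality that bounds the cubic space-time integral of a large perturbation linearly by the quartic and sextic terms of a Morawetz identity.
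\end{abstract}
\maketitle
\tablecontents

\section{Introduction}
This paper concerns the long-time behavior of large equivariant solutions of Manton's gauged Schr\"odinger system \cite{Manton} on a hyperbolic plane. For each degree $m\geq1$ the self-dual system has a static equivariant vortex. Landoulsi and Shahshahani \cite{LS} proved that it attracts all nearby equivariant solutions in the energy topology. We obtain the same conclusion, together with scattering, for solutions of arbitrarily large energy. See Theorems~\ref{thm:critical}--\ref{thm:gap}.

Let $\HH^2$ have curvature $-1$ and complex structure $J$. The fields are a complex scalar $\Phi$ and a connection $A$, with covariant derivative $D=\nabla-iA$, electric field $E$ and magnetic field $B$. At self-dual coupling they solve
\begin{equation}\label{eq:Manton}
\begin{cases}
iD_t\Phi+\frac12D^jD_j\Phi=-\frac14(\tau-|\Phi|^2)\Phi,\\
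2E_j+\partial_jB=-J_j^k\im(\Phi\overline{D_k\Phi}),\\
B=\frac12(\tau-|\Phi|^2).
\end{cases}
\end{equation}
The parameter $\tau>0$ records the curvature. Indeed, the usual system, with vacuum $|\Phi|=1$, on the plane of curvature $-1/\tau$ becomes \eqref{eq:Manton} when the metric and time are divided by $\tau$ and $\Phi$ is multiplied by $\sqrt\tau$. The setting of \cite{LS} is $\tau=1$, and $\tau=2$ is the case in which the vortices are explicit. We assume $0<\tau\leq2$ throughout.

On closed surfaces, global existence and the adiabatic limit for Manton's system were studied in \cite{Dem,DS}. On $\R^2$, Zhao \cite{Zhao} proved global well-posedness in the energy space and orbital stability of the self-dual vortices. For the relativistic model on $\R^2$, asymptotic stability of the degree one vortex under small equivariant perturbations is proved in \cite{LPPSS}. To our knowledge, \cite{LS} is the only earlier asymptotic stability theorem for Manton's system.

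Much more is known about large solutions when the field decays at infinity. We mention \cite{LiuSmith,KKO2} for the equivariant Jackiw--Pi model, and \cite{BCS,IS} for defocusing Schr\"odinger equations on hyperbolic spaces, where Morawetz estimates play a central role. A nonzero boundary value creates quadratic interactions with no spatial decay, and these put a cubic term without a sign into the Morawetz identity. Such interactions are familiar from the Gross--Pitaevskii equation; see \cite{GNT,GHN} for its small data scattering theory. The cubic term is the main obstacle in this work.

\subsection{The equivariant self-dual equations}
In polar coordinates write $S=\sh r$ and $c=\coth r$. For $\Phi=e^{im\theta}\phi(t,r)$ in the Coulomb gauge $A_r=0$, the system reduces, as in \cite{LS}, to
\begin{equation}\label{eq:phi}
2i\partial_t\phi+2A_0\phi=(-\partial_r-c-b)(\partial_r-b)\phi,\qquad b=\frac{m-A_\theta}{S},
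\end{equation}
where
\[
A_\theta=\frac12\int_0^r(\tau-|\phi|^2)\sh s\,ds,\qquad A_0=\frac12\int_r^\infty\re\big(\bar\phi\,(\partial_s-b)\phi\big)\,ds .
\]
The vortex is the positive solution $Q$ of $Q'=b_QQ$ with $Q(\infty)=\sqrt\tau$. Here and below a subscript $Q$ means evaluation at $\phi=Q$. We write
\[
\phi=Q+\eps,\qquad \eps_1=(\partial_r-b)\phi,\qquad \E=\int_0^\infty|\eps_1|^2S\,dr .
\]
Up to a constant factor, $\E$ is the excess of the Ginzburg--Landau energy over that of the vortex. If $L_Q\eps$ denotes the part of $\eps_1$ that is linear in $\eps$, the linearization of \eqref{eq:phi} is
\begin{equation}\label{eq:lin}
2i\partial_t\eps=L_Q^*L_Q\eps .
\end{equation}

\subsection{The main results and outline of the argument}
Let $\|\cdot\|_q$ be the norm of $L^q=L^q(S\,dr)$, and set
\[
\|f\|_{W^{1,q}_m}=\|f'\|_q+\|cf\|_q,\qquad H^1_m=W^{1,2}_m .
\]
For each $k\geq1$ this is equivalent to the $W^{1,q}(\HH^2)$ norm of $e^{ik\theta}f$. Elements of $H^1_m$ vanish at $0$ and $\infty$, and $\|f\|_\infty\lesssim\|f\|_{H^1_m}$. A pair $(p,q)$ is \emph{admissible} if it is $(\infty,2)$, or if $p,q\in(2,\infty)$ and $\frac1p+\frac1q\geq\frac12$.

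By a \emph{finite energy solution} we mean $\eps\in C(\R;H^1_m)$ such that $Q+\eps$ solves \eqref{eq:phi}. We say that it \emph{scatters as $t\to\infty$} if $\eps\in L^p([0,\infty);W^{1,q}_m)$ for every admissible pair and there is a solution $\eps^+\in C(\R;H^1_m)$ of \eqref{eq:lin} with
\[
\|\eps(t)-\eps^+(t)\|_{H^1_m}+\|\eps(t)\|_\infty\to0\qquad\text{as }t\to\infty .
\]
The definition for $t\to-\infty$ is analogous. The main theorem of \cite{LS} states, for $\tau=1$, that if $\|\eps(0)\|_{H^1_m}\leq\delta\ll1$, then the solution is global and $\|\eps\|_{L^pW^{1,q}_m}\lesssim\delta$. Our first result needs no smallness of the derivative.

\begin{theorem}\label{thm:critical}
Let $m\geq1$ and $0<\tau\leq2$.
\begin{enumerate}
\item[(a)] Every $\eps_0\in H^1_m$ is the initial value of a unique finite energy solution. The energy $\E$ is conserved, and $\sup_t\|\eps(t)\|_{H^1_m}^2\lesssim\E$.
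\item[(b)] There is $\delta=\delta(m,\tau)>0$ such that, if $\|\eps_0\|_{2}\leq\delta$, this solution scatters as $t\to\pm\infty$, and for every admissible pair
\begin{equation}\label{eq:bounds}
\|\eps\|_{L^p(\R;L^q)}\lesssim\|\eps_0\|_2,\qquad \|\eps\|_{L^p(\R;W^{1,q}_m)}\lesssim\|\eps_0\|_{H^1_m}.
\end{equation}
\item[(c)] The solution map extends to a Lipschitz map from the ball $\|\eps_0\|_2\leq\delta$ of $L^2$ into $C_b(\R;L^2)$. The resulting solutions obey the first bound in \eqref{eq:bounds} and approach solutions of \eqref{eq:lin} in $L^2$ as $t\to\pm\infty$.
\end{enumerate}
\end{theorem}

On a sufficiently curved plane no smallness of any kind is needed. This is soliton resolution in the equivariant class.

\begin{theorem}\label{thm:all}
For each $m\geq1$ there is $\tau_0=\tau_0(m)>0$ such that, for $0<\tau\leq\tau_0$, every finite energy solution scatters as $t\to\pm\infty$. Moreover $\|\eps\|^3_{L^3(\R;L^3)}\lesssim\E+\E^{3/2}$.
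\end{theorem}

In the whole range of curvatures, a solution of any energy can fail to scatter only by returning to a fixed amplitude at arbitrarily late times.

\begin{theorem}\label{thm:gap}
For each $m\geq1$ there is $\delta_0=\delta_0(m)>0$ such that, for $0<\tau\leq2$, a finite energy solution scatters as $t\to\infty$ if and only if $\limsup_{t\to\infty}\|\eps(t)\|_\infty<\delta_0$.
\end{theorem}

\begin{remark}
None of $\delta,\tau_0,\delta_0$ depends on the energy. The $L^2$ norm is critical for the scaling $\eps\mapsto\lambda\eps(\lambda^2t,\lambda r)$ that governs \eqref{eq:phi} at small scales. For instance, Theorem~\ref{thm:critical}(b) applies to $\eps_0=\lambda f(\lambda r)$ for a fixed small $f\in C_c^\infty(0,\infty)$ and all $\lambda\geq1$, although the energy and amplitude of these data are unbounded.
\end{remark}

\begin{remark}
We do not compute $\tau_0$, and we do not prove Theorem~\ref{thm:all} for $\tau=1$. At that curvature the improvements on \cite{LS} are Theorems~\ref{thm:critical} and~\ref{thm:gap}.
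\end{remark}

\subsubsection*{Outline of the argument}
From \cite{LS} we take the equation for the Darboux variable $\eps_1$ (see also \cite{KKO1}), the repulsivity of its linear part $\RQ$, and the use of $-\Delta+Q^2$ to invert $L_Q$. Since $\eps_1$ costs a derivative, we work mostly with $v=(\partial_r-b_Q)^{-1}L_Q\eps$. This variable is comparable to $\eps$ in $L^q$, and its linearized equation is complex linear. It plays the role of the diagonalizing variable in \cite{GNT}. Strichartz estimates for $v$ give Theorem~\ref{thm:critical}(b) and (c).

For large solutions, the Morawetz identity for $v$ has positive quartic and sextic terms and a cubic error with coefficient $\sqrt\tau$. Where $\eps$ is small this error dominates, however small $\tau$ is, so it cannot be absorbed at fixed time. We absorb it after integration in time. To do so we express the solution at radius $r$ through its trace at radius $r-L$ and the sources outside $r-L$. Because volume grows exponentially, the first contribution is a contraction in $L^3$ when $L$ grows logarithmically with the time frequency. The second is bounded in $L^q$ for $\frac65\leq q<2$. This leads to Proposition~\ref{prop:main}, which implies both Theorem~\ref{thm:all} and Theorem~\ref{thm:gap}.

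\medskip
\noindent\textbf{Notation:} We write $(f,g)=\re\int f\bar g\,S\,dr$, $\Delta=\partial_r^2+c\partial_r$ and $H_k=-\Delta+k^2/S^2$. Implicit constants may depend on $m$ and on Lebesgue exponents; the Strichartz bound of \cite{LS} is also read in this sense. They are independent of $\tau$, except in Lemma~\ref{lem:Str} and the bounds derived from it, such as \eqref{eq:bounds}. The letter $\kappa$ denotes a small positive constant of the same kind.

\section{The equations for the perturbation and the linearized operators}
We first collect bounds on the vortex and on some integral operators. We then derive the equations for $\eps$, $v$ and $\eps_1$, and prove the linear estimates.

\subsection{The vortex and the Hardy operators}
\begin{lemma}\label{lem:Q}
The vortex exists and is unique. The functions $Q^2$ and $A_\theta[Q]$ are smooth on $\HH^2$, and
\begin{gather*}
0<b_Q\leq m/S,\qquad Q\simeq\sqrt\tau\min(r,1)^m,\qquad 0<Q'\lesssim\sqrt\tau e^{-r},\\
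0<\tau-Q^2\lesssim\tau e^{-r},\qquad |b_Q^2-m^2/S^2|\lesssim\tau e^{-r}.
\end{gather*}
\end{lemma}
\begin{proof}
For continuous $h:[0,\infty]\to[0,1]$ put
\[
a_h=\Big(m-\frac\tau2\int_0^r(1-h^2)\sh s\,ds\Big)_+,\qquad \tilde h=\exp\Big(-\int_r^\infty\frac{a_h}{\sh s}\,ds\Big).
\]
Since $m-(\ch r-1)\leq a_h\leq m$, we have $\tanh^m(r/2)\leq\tilde h\lesssim\min(r,1)^m$ and $0\leq\tilde h'\lesssim e^{-r}$. The map $h\mapsto\tilde h$ is continuous and compact in the uniform norm, so Schauder's theorem gives a fixed point $h$. At a first zero of $a_h$, the pair $(h,a_h)$ would reach the equilibrium $(1,0)$ of the system $h'=ah/S$, $a'=-\frac\tau2(1-h^2)S$. This is impossible. Hence $a_h>0$, and $Q=\sqrt\tau h$ is a vortex. The bounds follow, the last one from $A_\theta[Q]\lesssim\tau\min(r,r^2)$.

For any vortex, $u=\log Q-m\log\tanh(r/2)$ is bounded and solves $2\Delta u=\tanh^{2m}(r/2)e^{2u}-\tau$. Elliptic regularity gives smoothness, and the maximum principle gives uniqueness.
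\end{proof}

Define
\[
\I f=\frac1S\int_0^rf\sh s\,ds,\qquad \I^*f=\int_r^\infty f\,ds,\qquad Gf=Q\,\I^*\I(Qf),
\]
and let $D_Q=\partial_r-b_Q$, $D_Q^*=-\partial_r-c-b_Q$. By Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
\I|f|\leq\|f\|_2,\qquad (\I|f|)^2\leq\I(|f|^2).
\end{equation}

\begin{lemma}\label{lem:Hardy}
Let $1<p<\infty$.
\begin{enumerate}
\item[(a)] $\|c\,\I f\|_p+\|\I^*(cf)\|_p\lesssim\|f\|_p$, and $\|c\,\I f\|_\infty\leq\|f\|_\infty$.
\item[(b)] $D_Q$ and $D_Q^*$ are isomorphisms from $W^{1,p}_m$ to $L^p$, and $|(D_Q^*)^{-1}g|\leq\I|g|$. For $f\in H^1_m$ we also have $\|cf\|_p\lesssim\|(D_Q-\gamma)f\|_p$, uniformly over bounded functions $\gamma\geq0$.
\item[(c)] $1+G$ is an automorphism of $L^p$ and of $W^{1,p}_m$, and $|(1+G)^{-1}f|\leq|f|+G|f|$.
\end{enumerate}
\end{lemma}
\begin{proof}
With $y=\ch r-1$ we have $dy=S\,dr$ and $c/S\leq1/y$. So (a) is Hardy's inequality and its dual.

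The inverses in (b) are $D_Q^{-1}g=-Q\I^*(g/Q)$ and $(D_Q^*)^{-1}g=-Q^{-1}\I(Qg)$. The function $Q$ increases, and $c(r)Q(r)\lesssim c(s)Q(s)$ for $r\leq s$. Thus $|(D_Q^*)^{-1}g|\leq\I|g|$ and $c|D_Q^{-1}g|\lesssim\I^*(c|g|)$. Now use (a), and recover the derivative from the equation. Replacing $D_Q$ by $D_Q-\gamma$ only inserts the factor $\exp(-\int_r^s\gamma)\leq1$ in the kernel.

For (c), note that $G=Q(-\Delta)^{-1}Q$ maps $L^p$ to $W^{1,p}_m$. The resolvent identity gives $(1+G)^{-1}=1-Q(-\Delta+Q^2)^{-1}Q$, and the pointwise bound follows from the maximum principle. Finally, $(1+G)^{-1}=1-G(1+G)^{-1}$ preserves $W^{1,p}_m$.
\end{proof}

\subsection{Derivation of the equations}
Since $b'=-B-cb$, equation \eqref{eq:phi} reads $2i\partial_t\phi=-\Delta\phi+U\phi$ with $U=b^2-B-2A_0$. In particular $U_Q=b_Q^2-\frac12(\tau-Q^2)$ and $D_Q^*D_Q=-\Delta+U_Q$. Using $-2A_0'=\frac12(|\phi|^2)'-b|\phi|^2$, we find
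\begin{equation}\label{eq:Uprime}
U'=(|\phi|^2)'-\tau b-2cb^2,\qquad U(\infty)=0 .
\end{equation}
Introduce
\begin{gather*}
\eta=|\phi|^2-Q^2=\eta_1+|\eps|^2,\qquad \eta_1=2Q\re\eps,\qquad \nu=\tau+4cb_Q\lesssim c^2,\\
\alpha=b-b_Q=\alpha_1+\alpha_2,\qquad \alpha_1=\tfrac12\I\eta_1,\qquad \alpha_2=\tfrac12\I(|\eps|^2),\qquad \Gamma=\nu\alpha_2+2c\alpha^2 .
\end{gather*}
By \eqref{eq:Uprime}, the equation for $\eps$ is
\begin{equation}\label{eq:eps}
2i\partial_t\eps=D_Q^*D_Q\eps+\U(Q+\eps),
\end{equation}
where $\U=U-U_Q=U_1+U_2$ has linear and nonlinear parts
\[
U_1=\eta_1+\I^*(\nu\alpha_1),\qquad U_2=|\eps|^2+\I^*\Gamma .
\]
Put $P=|\eps|^2+\I^*(c^2\alpha_2)$ and $\Pi=\I^*(c\alpha_2^2)$. From \eqref{eq:CS} and Lemma~\ref{lem:Hardy}(a) we obtain, for $1<p<\infty$,
\begin{gather}
\alpha_1^2\leq2\tau\alpha_2,\qquad \alpha_2\leq c\|\eps\|_2^2,\qquad 0\leq U_2\lesssim P+\Pi,\qquad \Pi\leq\|\eps\|_2^2P,\label{eq:pt}\\
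\|U_1\|_p+\|c\alpha_1\|_p\lesssim\sqrt\tau\|\eps\|_p,\qquad \|P\|_p+\|c\alpha_2\|_p\lesssim\|\eps\|_{2p}^2.\label{eq:Lp}
\end{gather}

The energy controls perturbations of any size. Related inequalities on $\R^2$, without symmetry but close to the minimal energy, are proved in \cite{Hal,Zhao2}.

\begin{lemma}\label{lem:energy}
For every $\eps\in H^1_m$,
\begin{equation}\label{eq:energy}
\E=\|D_Q\eps\|_2^2+\tfrac12\|\eta\|_2^2+\int_0^\infty(|\phi|^2+\nu-Q^2)\alpha^2S\,dr .
\end{equation}
In particular $\|\eps\|_{H^1_m}^2\lesssim\E$.
\end{lemma}
\begin{proof}
We have $\eps_1=D_Q\eps-\alpha\phi$ and $2\re(\bar\phi D_Q\eps)=\eta'-2b_Q\eta$. Since $(S\alpha)'=\frac12S\eta$, integration by parts gives
\[
-\int\alpha\eta'S\,dr=\tfrac12\|\eta\|_2^2,\qquad 2\int b_Q\alpha\eta S\,dr=-2\int\Big(\frac{b_Q}S\Big)'(S\alpha)^2dr=\int(\nu-Q^2)\alpha^2S\,dr .
\]
The boundary terms vanish because $\alpha=o(r)$ at the origin and $\alpha,\eta\in L^2$. This proves \eqref{eq:energy}. As $\nu>Q^2$, the last claim follows from Lemma~\ref{lem:Hardy}(b).
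\end{proof}

The quadratic part of \eqref{eq:energy} shows that $L_Q^*L_Q\eps=D_Q^*D_Q\eps+QU_1$. Hence \eqref{eq:eps} is
\[
2i\partial_t\eps=L_Q^*L_Q\eps+N_0,\qquad N_0=\U\eps+U_2Q .
\]
Define
\[
v=\Lambda\eps:=\eps+G\re\eps .
\]
The map $\Lambda$ is symmetric for $(\cdot,\cdot)$, and it is an automorphism of $L^p$ and of $W^{1,p}_m$. Moreover $L_Q\eps=D_Q\eps-Q\alpha_1=D_Qv$. Since $i\Lambda(-ih)=h+iG\im h$, we arrive at
\begin{equation}\label{eq:v}
2i\partial_tv=\mathcal Kv+N,\qquad \mathcal K=(1+G)D_Q^*D_Q,\qquad N=N_0+iG\im N_0 .
\end{equation}
From $QD_Q^*g=-(\partial_r+c)(Qg)$ we get
\begin{equation}\label{eq:GD}
GD_Q^*g=-Q\I^*(Qg).
\end{equation}
Taking $g=D_Qv$ gives $\mathcal K=H_m+\tau+\mathcal V$, where
\[
\mathcal Vv=\big(U_Q-m^2/S^2+Q^2-\tau\big)v+2Q\I^*(Q'v).
\]
The operator $\mathcal V$ is bounded on $L^2$ and on $H^1_m$. By Lemmas~\ref{lem:Q} and~\ref{lem:Hardy}(a),
\begin{equation}\label{eq:V}
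\|e^{r/2}\mathcal Vv\|_2\lesssim\tau\|e^{-r/2}v\|_2 .
\end{equation}

Finally we recall the Darboux transform of \cite{LS}. The continuity equation for $|\phi|^2$ gives $2\partial_tb=-\im(\bar\phi\eps_1)$. Applying $\partial_r-b$ to \eqref{eq:phi} therefore yields
\[
2i\partial_t\eps_1=(\partial_r-b)(-\partial_r-c-b)\eps_1+(|\phi|^2-2A_0)\eps_1=(-\Delta+\tau+S^{-2}+2cb+U)\eps_1 .
\]
For solutions in $C_tH^1_m$ this computation is valid in distributions on $r>0$. Thus
\begin{equation}\label{eq:eps1}
2i\partial_t\eps_1=\RQ\eps_1+\mathcal W\eps_1,\qquad \mathcal W=\U+2c\alpha,
\end{equation}
where, by \eqref{eq:GD},
\begin{equation}\label{eq:R}
\RQ=D_QD_Q^*+Q^2=D_Q(1+G)D_Q^*=-\Delta+\tau+W_Q,\qquad W_Q=S^{-2}+2cb_Q+U_Q .
\end{equation}
The difference $\RQ-H_{m+1}$ is a bounded potential. The operators $H_m$ and $\RQ$ are essentially self-adjoint on $C_c^\infty(0,\infty)$ and have form domain $H^1_m$. By \eqref{eq:Uprime} and $Q^2<\tau\leq2$,
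\begin{equation}\label{eq:rep}
W_Q'=-\frac{2c}{S^2}-\frac{2b_Q}{S^2}-c(\tau-Q^2)-2cb_Q^2-(2c^2+\tau-2Q^2)b_Q\leq-\frac{2c}{S^2}.
\end{equation}
In particular $W_Q>0$.

\subsection{Estimates for the linear operators $\RQ$ and $\mathcal K$}
We use two results from the literature.
\begin{enumerate}
\item[(i)] Let $\mathbf a$ be a smooth real one-form and $V\geq0$ a smooth function on $\HH^2$, both decaying exponentially with their derivatives. Then the magnetic operator $-\Delta_{\mathbf a}+V$ satisfies the global homogeneous and inhomogeneous Strichartz estimates for all admissible pairs \cite[Corollaries 1.14 and 1.19]{LLOS}. The spectral projection onto $[\frac14,\infty)$ appearing there is the identity, by the diamagnetic inequality.
\item[(ii)] $\|\nabla F\|_{L^p(\HH^2)}\simeq\|(-\Delta_{\HH^2})^{1/2}F\|_{L^p(\HH^2)}$ for $1<p<\infty$; see \cite{Str,Anker}.
\end{enumerate}

\begin{lemma}\label{lem:Str}
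Let $\mathcal H$ be $\RQ$ or $\mathcal K$, and let $2i\partial_tu=\mathcal Hu+F$ on an interval containing $t_0$. For admissible pairs $(p,q)$ and $(\tilde p,\tilde q)$,
\[
\|u\|_{L^pL^q}\lesssim\|u(t_0)\|_2+\|F\|_{L^{\tilde p'}L^{\tilde q'}} .
\]
\end{lemma}
\begin{proof}
The function $S^2W_Q$ is smooth and positive on $\HH^2$, with value $(m+1)^2$ at the origin. Let $0\leq\chi\leq1$ be a compactly supported radial cutoff equal to one near the origin. Then (i) applies to
\[
\mathbf a=\big(m+1-\chi S\sqrt{W_Q}\big)d\theta,\qquad V=(1-\chi^2)W_Q .
\]
On functions $e^{i(m+1)\theta}f(r)$ the operator $-\Delta_{\mathbf a}+V$ acts as $\RQ-\tau$. This proves the lemma for $\RQ$.

By \eqref{eq:R}, $\mathcal K=\mathcal J^{-1}\RQ\mathcal J$ with $\mathcal J=\RQ^{-1/2}D_Q$. It remains to show that $\mathcal J$ is an automorphism of $L^p$ for $1<p<\infty$. For $\lambda\geq0$, the resolvents $(\RQ+\lambda)^{-1}$ and $(H_{m+1}+\lambda)^{-1}$ are dominated pointwise by $(-\Delta+\lambda)^{-1}$, and hence also by $\I^*\I$. Their $L^p$ norms are therefore $O((1+\lambda)^{-1})$. It follows that $\RQ^{-1/2}$, $H_{m+1}^{-1/2}$ and
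\[
\RQ^{1/2}-H_{m+1}^{1/2}=\frac1\pi\int_0^\infty\lambda^{1/2}(\RQ+\lambda)^{-1}(\RQ-H_{m+1})(H_{m+1}+\lambda)^{-1}d\lambda
\]
are bounded on $L^p$. With (ii) and Lemma~\ref{lem:Hardy}(b), this gives
\[
\|\RQ^{1/2}f\|_p\simeq\|H_{m+1}^{1/2}f\|_p\simeq\|f\|_{W^{1,p}_m}\simeq\|D_Q^*f\|_p .
\]
So $\mathcal J^*=D_Q^*\RQ^{-1/2}$ and its inverse are bounded on every such $L^p$, and we conclude by duality.
\end{proof}

For the Morawetz estimate set
\[
\beta=\frac r{1+r},\qquad X=\beta\partial_r+\tfrac12(\beta'+c\beta),\qquad \|u\|_{LE}^2=\int_0^\infty\frac{|u'|^2+c^2|u|^2}{(1+r)^4}S\,dr .
\]
The operator $X$ is skew-symmetric, and $\frac12\leq c\beta\leq1$.

\begin{lemma}\label{lem:linMor}
Let $\mathcal H$ be $H_m+\tau$ or $\RQ$. If $u,F\in C(I;H^1_m)$ and $2i\partial_tu=\mathcal Hu+F$ on a compact interval $I$, then
\[
\int_I\big(\kappa\|u\|_{LE}^2+(F,Xu)\big)dt\leq C\sup_I\|u\|_{H^1_m}^2 .
\]
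\end{lemma}
\begin{proof}
Put $w=S^{1/2}u$ and write $S^{1/2}\mathcal HS^{-1/2}=-\partial_r^2+W$. Conjugation adds $\frac14-\frac1{4S^2}$ to the potential. Hence $-W'\geq\frac32c/S^2$ in both cases, by $m\geq1$ and \eqref{eq:rep}. Integration by parts gives
\[
\frac d{dt}\im\int\bar u\,Xu\,S\,dr=\int\Big(\beta'|w'|^2-\tfrac14\beta'''|w|^2-\tfrac12\beta W'|w|^2\Big)dr+(F,Xu).
\]
This holds first for the regularizations $(1+\sigma\mathcal H)^{-1}u$ and $(1+\sigma\mathcal H)^{-1}F$. It passes to the limit $\sigma\to0$ because every term is continuous on $H^1_m$. Next,
\[
\int\frac{|w|^2}{(1+r)^4}dr=\frac23\int\frac{\re(\bar ww')}{(1+r)^3}dr,\qquad\text{so}\qquad\int\frac{|w|^2}{(1+r)^4}dr\leq\frac49\int\beta'|w'|^2dr .
\]
Since $\frac14\beta'''=\frac32(1+r)^{-4}$, the quadratic form above is at least $\int(\frac13\beta'|w'|^2+\frac38S^{-2}|w|^2)dr$. By the same Hardy inequality, this controls $\|u\|_{LE}^2$.
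\end{proof}

\section{Proofs of Theorems~\ref{thm:critical}--\ref{thm:gap}}
Theorem~\ref{thm:critical}(a) is proved in Appendix~\ref{app}. In Subsection~\ref{sub:main} we establish a priori estimates for arbitrary finite energy solutions. In Subsection~\ref{sub:end} we deduce the remaining statements.

\subsection{The main proposition}\label{sub:main}
For a finite energy solution define
\[
Y(t)=\|\eps\|_3^3,\qquad Z(t)=\|\eps\|_4^4+\int_0^\infty c\,\alpha_2^3\,S\,dr .
\]
By \eqref{eq:Lp}, $Z\lesssim\|\eps\|_4^4+\|\eps\|_6^6$. In particular $Y$ and $Z$ are bounded functions of time.

\begin{prop}\label{prop:main}
For every finite energy solution and every compact interval $I$,
\begin{align}
\int_I\big(\|v\|_{LE}^2+Z\big)dt&\lesssim\E+\sqrt\tau\int_I(Y+Z)\,dt,\label{eq:A}\\
\int_IY\,dt&\lesssim\E+\E^{3/2}+\int_IZ\,dt .\label{eq:B}
\end{align}
The implicit constants depend only on $m$.
\end{prop}

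The proof rests on three lemmas. Let $\Sigma=\{\frac32,\frac43,\frac65\}$; the dual exponents are $3,4,6$.

\begin{lemma}\label{lem:N}
There are decompositions $N_0=\sum_{q\in\Sigma}N_{0,q}$ and $N=\sum_{q\in\Sigma}N_q$ such that
\[
\|N_{0,q}\|_q^q+\|N_q\|_q^q+\big\|\I|\eps|\big\|_{q'}^{q'}\lesssim Y+Z,\qquad q\in\Sigma .
\]
Moreover $\|U_2\|_{3/2}^{3/2}\lesssim Y+Z$.
\end{lemma}
\begin{proof}
By \eqref{eq:pt}, $|N_0|\lesssim g_{3/2}+g_{4/3}+g_{6/5}$, where
\[
g_{3/2}=|U_1\eps|+P+\Pi,\qquad g_{4/3}=P|\eps|,\qquad g_{6/5}=\Pi|\eps| .
\]
Lemma~\ref{lem:Hardy}(a) gives $\|\Pi\|_{3/2}^{3/2}\lesssim\|\alpha_2\|_3^3\leq Z$. With \eqref{eq:Lp}, this bounds $U_2$, $g_{3/2}$ and $g_{4/3}$ as required. By Fubini's theorem, $\int\Pi|\eps|^2S\,dr=2\int c\alpha_2^3S\,dr$. Hence
\[
\|g_{6/5}\|_{6/5}^{6/5}\leq\Big(\int\Pi|\eps|^2S\,dr\Big)^{3/5}\Big(\int\Pi^{3/2}S\,dr\Big)^{2/5}\lesssim Z .
\]
Take $N_{0,q}=N_0\,g_q/\sum_{p\in\Sigma}g_p$ and $N_q=N_{0,q}+iG\im N_{0,q}$. The bound on $\I|\eps|$ follows from Lemma~\ref{lem:Hardy}(a) for $q'=3,4$, and from $(\I|\eps|)^2\leq2\alpha_2$ for $q'=6$.
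\end{proof}

\begin{lemma}\label{lem:sign}
$(N,Xv)\geq\kappa Z-C\sqrt\tau\,(Y+Z)$.
\end{lemma}
\begin{proof}
By the definitions of $N$ and $v$,
\begin{equation}\label{eq:split}
(N,Xv)=(N_0,X\eps)+(\re N_0,XG\re\eps)+(\im N_0,GX\im\eps).
\end{equation}
We have $|XQ|\lesssim\sqrt\tau$ and $QXf=(\partial_r+c)(\beta Qf)-fXQ$. Therefore
\[
XGf=(XQ)\,\I^*\I(Qf)-\beta Q\,\I(Qf),\qquad GXf=Q\,\I^*(\beta Qf)-Q\,\I^*\I(fXQ).
\]
Writing $|f|=(\partial_r+c)\I|f|$ and integrating by parts shows that $\I^*(\beta|f|)\leq\I^*\I|f|$. Thus
\[
\|XGf\|_p+\|GXf\|_p\lesssim\tau\big\|\I|f|\big\|_p .
\]
By Lemma~\ref{lem:N}, the last two terms of \eqref{eq:split} are $O(\tau(Y+Z))$.

For the first term, skew-symmetry of $X$ gives
\[
(N_0,X\eps)=-\int\Big(\tfrac12\beta\,\U'|\eps|^2+\tfrac12\beta U_2'\eta_1+U_2\re\eps\,XQ\Big)S\,dr .
\]
Insert $U_2'=(|\eps|^2)'-\Gamma$ and $\U'=\eta'-\nu\alpha_1-\Gamma$. The terms containing derivatives add up to $-\frac\beta4(|\eps|^4+2\eta_1|\eps|^2)'$. Integrating them by parts, we get
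\begin{align*}
(N_0,X\eps)&=\int\Big(\frac{\beta'+c\beta}4|\eps|^4+\frac\beta2\Gamma|\eps|^2\Big)S\,dr\\
&\quad+\int\Big(\frac{\beta'+c\beta}2\eta_1|\eps|^2+\frac\beta2\nu\alpha_1|\eps|^2+\frac\beta2\Gamma\eta_1-U_2\re\eps\,XQ\Big)S\,dr .
\end{align*}
Since $\beta\nu\lesssim c$ and $\beta\Gamma\lesssim c\alpha_2+\alpha_2^2$, the second line is $O(\sqrt\tau(Y+Z))$ by H\"older's inequality, \eqref{eq:Lp} and Lemma~\ref{lem:N}. In the first line, \eqref{eq:pt} gives
\[
\tfrac\beta2\Gamma\geq\tfrac12\alpha^2\geq\tfrac14\alpha_2^2-\tau\alpha_2 .
\]
It remains to note that $\int\alpha_2|\eps|^2S\,dr\lesssim Z$ and
\[
\int\alpha_2^2|\eps|^2S\,dr=\frac23\int S^{-2}\big((S\alpha_2)^3\big)'dr=\frac43\int c\,\alpha_2^3\,S\,dr .\qedhere
\]
\end{proof}

The third lemma concerns the free Schr\"odinger equation on the line, and its norms are taken with respect to Lebesgue measure. For a function on $I\times\R$ put
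\[
[w]_p=\int_I\int_0^\infty|e^{-x/2}w|^p\,e^x\,dx\,dt .
\]
What matters is that each of these integrals enters the estimate to the first power.

\begin{lemma}\label{lem:key}
Let $I$ be a compact interval. Let $w\in C(I;H^1(\R))$ and $F\in C(I;L^2(\R))$ satisfy
\[
i\partial_tw+\partial_x^2w=F=F_2+\sum_{q\in\Sigma}F_q,
\]
with all functions vanishing for $x<0$. Then, with an absolute constant,
\[
[w]_3\lesssim\|w\|_{L^\infty_tL^2_x}^3+[w]_4+\sum_{q\in\Sigma}[F_q]_q+\|e^{x/3}F_2\|_{L^2_{t,x}}^2 .
\]
\end{lemma}
\begin{proof}
We may assume that the right-hand side is finite and that $I=[0,T]$. Extend all functions by zero to $t\notin I$.

\textbf{Step 1: A representation formula.}
Let $\hat w(\omega,x)=\int e^{i\omega t}w\,dt$ and $k=\sqrt\omega$, with $\re k,\im k\geq0$ when $\im\omega\geq0$. Then
\[
(\partial_x^2+\omega)\hat w=\hat F+iw(0)-ie^{i\omega T}w(T).
\]
Fix $x$ and $L>0$. For $\im\omega>0$ we solve this equation on $(x-L,\infty)$ with the Dirichlet Green's function, and obtain
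\begin{equation}\label{eq:repr}
\hat w(\omega,x)=e^{ikL}\hat w(\omega,x-L)+\int_0^\infty\gamma_L(\omega,y)\hat F(\omega,x-L+y)\,dy+\hat z_L(\omega,x).
\end{equation}
Here
\begin{gather*}
\gamma_L(\omega,y)=\frac{e^{ik|y-L|}-e^{ik(y+L)}}{2ik}=-\frac12\int_{|y-L|}^{y+L}e^{ik\ell}d\ell,\\
z_L(t,x)=\mathbf 1_{t>0}\,(e^{it\partial_y^2}f_0)(L)-\mathbf 1_{t>T}\,(e^{i(t-T)\partial_y^2}f_T)(L),
\end{gather*}
where $f_s(y)=w(s,x-L+y)$ and $e^{it\partial_y^2}$ is the Dirichlet propagator on $y>0$.

If $\tilde f$ is the sine transform of $f$, then $(e^{it\partial_y^2}f)(L)=\frac2\pi\int_0^\infty e^{-it\xi^2}\sin(L\xi)\tilde f(\xi)d\xi$. Plancherel's theorem in $t$, used as in the smoothing estimate of \cite{KPV}, gives
\[
\|(e^{it\partial_y^2}f)(L)\|_{H^{1/4}_t}^2\lesssim\int_0^\infty\frac{1+\xi}\xi\sin^2(L\xi)|\tilde f(\xi)|^2d\xi\lesssim(1+L)\|f\|_{L^2}^2 .
\]
Multiplication by the indicator of a half-line is bounded on $H^{1/4}(\R)$. Therefore
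\begin{equation}\label{eq:z}
\sup_x\|z_L(\cdot,x)\|_{H^{1/4}_t}\lesssim(1+L)^{1/2}\|w\|_{L^\infty_tL^2_x}.
\end{equation}
Since also $F\in L^1_{t,x}$ and $|\gamma_L|\leq L$, we may let $\im\omega\to0$. So \eqref{eq:repr} holds for almost every real $\omega$.

\textbf{Step 2: Multiplier bounds.}
Let $1=\sum_{j\geq0}\varphi_j(\omega)$ be a smooth Littlewood--Paley partition, with $\varphi_0$ supported in $|\omega|\leq4$ and $\varphi_j$ in $|\omega|\simeq4^j$. Write $\|\cdot\|_{M_p}$ for the multiplier norm on $L^p(\R_t)$. We claim that
\begin{equation}\label{eq:mult}
\|\varphi_je^{ikL}\|_{M_3}\lesssim2^{j/6}(1+L),\qquad \|\varphi_j\gamma_L(\cdot,y)\|_{M_q}\lesssim2^{-2j/3}(1+L+y)^2\quad\big(\tfrac65\leq q\leq2\big).
\end{equation}
Let $j\geq1$ and $\ell\geq0$, and let $\mu$ be either $\varphi_je^{ik\ell}$ or $2^jk^{-1}\varphi_je^{ik\ell}$, rescaled to $|\omega|\simeq1$. Then $|\mu|\lesssim1$ and $|\mu'|\lesssim1+2^j\ell$. Interpolating $\|\mu\|_{M_1}\lesssim\|\mu\|_{L^2}^{1/2}\|\mu'\|_{L^2}^{1/2}$ with the $M_2$ bound gives
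\[
\|\mu\|_{M_p}\lesssim(1+2^j\ell)^{|1/p-1/2|}.
\]
This proves \eqref{eq:mult} for $j\geq1$.

For $j=0$, the symbol $\mu=\varphi_0e^{ik\ell}$ has $W^{1,3/2}$ norm $O(1+\ell)$. By the H\"older and Hausdorff--Young inequalities, $\|\check\mu\|_{L^1}\lesssim\|(1+|t|)\check\mu\|_{L^3}\lesssim1+\ell$. The integral formula for $\gamma_L$ now completes the proof of \eqref{eq:mult}.

\textbf{Step 3: Summation over frequencies.}
Choose $L_j=L_0+\frac32j\log2$, with $L_0\geq1$ to be fixed. Multiply \eqref{eq:repr}, taken with $L=L_j$, by $\varphi_j$ and sum over $j$. The three terms on the right give a decomposition
\[
w=\mathcal Pw+\mathcal TF+z .
\]
Translation by $L_j$ in $x$ gains the factor $e^{-L_j/6}$ in the norm $\|e^{-x/6}\cdot\|_{L^3(\R^2)}$. By \eqref{eq:mult},
\[
\|e^{-x/6}\mathcal Pw\|_{L^3}\leq Ce^{-L_0/6}\sum_j2^{-j/12}(1+L_j)\,\|e^{-x/6}w\|_{L^3}.
\]
Fix $L_0$ so large that $[\mathcal Pw]_3\leq\frac1{16}[w]_3$. For $0<a\leq\frac13$ and $\frac65\leq q\leq2$, Minkowski's inequality gives
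\[
\|e^{ax}\mathcal Tg\|_{L^q}\lesssim\sum_j2^{-2j/3}\int_0^\infty(1+L_j+y)^2e^{a(L_j-y)}dy\;\|e^{ax}g\|_{L^q}\lesssim_a\|e^{ax}g\|_{L^q},
\]
because $e^{aL_j}\lesssim2^{j/2}$. We take $a=\frac1q-\frac12$ for $q\in\Sigma$, and $a=\frac13$ for $q=2$. This yields
\[
[\mathcal TF_q]_q\lesssim[F_q]_q\quad(q\in\Sigma),\qquad [\mathcal TF_2]_2\lesssim\|e^{x/3}F_2\|_{L^2}^2 .
\]
Finally, Bernstein's inequality and \eqref{eq:z} give
\[
\sup_x\|z(\cdot,x)\|_{L^3_t}\lesssim\sum_j2^{-j/6}(1+L_j)^{1/2}\|w\|_{L^\infty_tL^2_x}.
\]
As $e^{-x/2}$ is integrable on $x>0$, it follows that $[z]_3\lesssim\|w\|_{L^\infty_tL^2_x}^3$.

\textbf{Step 4: Conclusion.}
At almost every point, either $|w|\leq2|\mathcal Pw|$, or $|w|\leq10|z|$, or $|w|\leq10|\mathcal TF_q|$ for some $q\in\Sigma\cup\{2\}$. In the last case, $u=e^{-x/2}|w|$ satisfies
\[
u^3\leq u^4+u^q\leq u^4+100\,|e^{-x/2}\mathcal TF_q|^q .
\]
Integrating against $e^xdx\,dt$, we find
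\[
[w]_3\leq8[\mathcal Pw]_3+10^3[z]_3+[w]_4+100\sum_{q\in\Sigma\cup\{2\}}[\mathcal TF_q]_q .
\]
Since $[w]_3$ is finite, the first term on the right can be absorbed.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
By Lemma~\ref{lem:energy}, $\|v(t)\|_{H^1_m}^2\lesssim\E$. By Appendix~\ref{app}, $N\in C(I;H^1_m)$.

We first estimate $v$ locally. Let $\mathcal A=(1+G)D_Q^*$ and $f=\mathcal A^{-1}v$. Since $\mathcal K=\mathcal AD_Q$ and $\RQ=D_Q\mathcal A$, we have
\[
2i\partial_tf=\RQ f+\mathcal A^{-1}N .
\]
By Lemma~\ref{lem:Hardy}, $X\mathcal A^{-1}$ is bounded on $L^p$. The same lemma gives $|f|\lesssim\I(|\eps|+G|\eps|)$, and so $\|f\|_p\lesssim\|\I|\eps|\|_p$. Lemma~\ref{lem:N} then shows that
\[
|(\mathcal A^{-1}N,Xf)|=|(X\mathcal A^{-1}N,f)|\lesssim Y+Z .
\]
By \eqref{eq:GD}, $v=D_Q^*f-Q\I^*(Qf)$, and Cauchy--Schwarz gives $\I^*|f|\lesssim(1+r)^2e^{-r/2}\|f\|_{LE}$. Hence Lemma~\ref{lem:linMor} yields
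\begin{equation}\label{eq:local}
\int_I\|e^{-r/2}v\|_2^2\,dt\lesssim\int_I\|f\|_{LE}^2\,dt\lesssim\E+\int_I(Y+Z)\,dt .
\end{equation}

Next apply Lemma~\ref{lem:linMor} to \eqref{eq:v}, with $\mathcal H=H_m+\tau$ and $F=\mathcal Vv+N$. By \eqref{eq:V},
\[
|(\mathcal Vv,Xv)|\lesssim\tau\|e^{-r/2}v\|_2\|v\|_{LE}.
\]
Young's inequality, \eqref{eq:local} and Lemma~\ref{lem:sign} now give \eqref{eq:A}.

For \eqref{eq:B}, let $\chi$ be smooth, with $\chi=0$ for $r\leq1$ and $\chi=1$ for $r\geq2$. Put $w(t,r)=e^{i(\tau+1/4)t}\chi S^{1/2}v(2t,r)$ for $2t\in I$, and extend it by zero to $r<0$. It satisfies the equation of Lemma~\ref{lem:key}. Up to the same phase and change of time variable, the sources are $F_q=\chi S^{1/2}N_q$ for $q\in\Sigma$, and
\[
F_2=\chi S^{1/2}\big(\mathcal Vv+(m^2-\tfrac14)S^{-2}v\big)+2\chi'(S^{1/2}v)'+\chi''S^{1/2}v .
\]
By \eqref{eq:V}, $\|e^{r/3}F_2\|_{L^2(dr)}\lesssim\|v\|_{LE}$. Apply Lemma~\ref{lem:key} to $\lambda w$ with $\lambda\geq1$, divide by $\lambda^3$, and recall that $S\simeq e^r$ for $r\geq1$. On $r\leq2$ use $|v|^3\leq\lambda|v|^4+\lambda^{-1}|v|^2$. Since $\|v\|_p\simeq\|\eps\|_p$, Lemma~\ref{lem:N} gives
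\[
\int_IY\,dt\lesssim\E^{3/2}+\lambda\int_IZ\,dt+\frac1\lambda\int_I\big(\|v\|_{LE}^2+Y+Z\big)dt .
\]
Insert \eqref{eq:A} and fix $\lambda$ large, depending only on $m$. The terms containing $Y$ on the right are absorbed, and \eqref{eq:B} follows.
\end{proof}

\subsection{Completion of the proofs}\label{sub:end}
Equation \eqref{eq:eps} is invariant under $\eps(t)\mapsto\bar\eps(-t)$, so it suffices to prove scattering as $t\to\infty$.

\begin{lemma}\label{lem:scat}
A finite energy solution that belongs to $L^3([0,\infty);L^3)$ scatters as $t\to\infty$.
\end{lemma}
\begin{proof}
In this proof constants may depend on $\E$, which controls $\|\eps\|_2+\|\eps\|_\infty$. By \eqref{eq:pt} and \eqref{eq:Lp},
\[
\|N\|_{3/2}\lesssim\|\eps\|_3^2,\qquad\|\mathcal W\|_3\lesssim\|\eps\|_3 .
\]
The first bound and Lemma~\ref{lem:Str} put $\eps$ in every admissible $L^pL^q$.

Since $\mathcal W$ is bounded (see Appendix~\ref{app}), $\eps_1\in L^3L^3$ on compact intervals. Split $[0,\infty)$ into finitely many intervals on which $\|\mathcal W\|_{L^3L^3}$ is small. On each, apply Lemma~\ref{lem:Str} to \eqref{eq:eps1}, with source in $L^{3/2}L^{3/2}$. We find that $\eps_1$ lies in every admissible $L^pL^q$, and that $e^{it\RQ/2}\eps_1(t)$ has a limit $f_+$ in $L^2$. As $D_Q\eps=\eps_1+\alpha\phi$ and $\|\alpha\phi\|_q\lesssim\|\eps\|_q$, we get $\eps\in L^pW^{1,q}_m$.

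The function $\eps^+=L_Q^{-1}e^{-it\RQ/2}f_+$ solves \eqref{eq:lin}, and
\[
\|L_Q\eps-\eps_1\|_2=\|\alpha\eps+\alpha_2Q\|_2\lesssim\|\eps\|_4^2 .
\]
Now $\eps$ is bounded in $H^1_m$ and $\partial_t\eps$ is bounded in its dual, so $\eps$ is uniformly continuous with values in $L^4$. Being in $L^4L^4$, it tends to zero in $L^4$. Hence $\eps-\eps^+\to0$ in $H^1_m$.

Finally, $\eps^+$ is uniformly continuous with values in $H^1_m\subset L^\infty$, and it lies in $L^4W^{1,4}_m\subset L^4L^\infty$. So $\eps^+$, and with it $\eps$, tends to zero in $L^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}(b) and (c)]
Let
\[
\mathcal X=C_bL^2\cap L^3L^3\cap L^4L^4,\qquad \mathcal N=L^{3/2}L^{3/2}+L^{4/3}L^{4/3}.
\]
By \eqref{eq:pt} and \eqref{eq:Lp}, if $\|\eps\|_2\leq1$ then
\[
\|U_1\eps+U_2Q\|_{3/2}\lesssim\|\eps\|_3^2,\qquad\|U_2\eps\|_{4/3}\lesssim\|\eps\|_4^3 .
\]
Thus $v\mapsto N$ is a bounded real polynomial map from $\mathcal X$ to $\mathcal N$ with no constant or linear term. By polarization, its Lipschitz constant on the ball of radius $R\leq1$ is $O(R)$.

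For $\|\eps_0\|_2\leq\delta$, Lemma~\ref{lem:Str} and the contraction principle give a global solution of \eqref{eq:v}. It depends on $\eps_0$ in a Lipschitz manner and satisfies the first bound in \eqref{eq:bounds}. Since $N\in\mathcal N$, the function $e^{it\mathcal K/2}v(t)$ converges in $L^2$ as $t\to\pm\infty$. If $\eps_0\in H^1_m$, the finite energy solution lies in $\mathcal X$ on compact intervals. By a continuity argument it stays in the contraction ball, so the two solutions agree. This proves (c), and Lemma~\ref{lem:scat} gives scattering in (b).

It remains to prove the second bound in \eqref{eq:bounds}. By \eqref{eq:pt} and \eqref{eq:Lp}, $\mathcal W$ has norm $O(\delta)$ in $L^3L^3+L^2L^2$. Hence $\|\mathcal W\eps_1\|_{\mathcal N}\lesssim\delta\|\eps_1\|_{\mathcal X}$. For small $\delta$, Lemma~\ref{lem:Str} gives $\|\eps_1\|_{L^pL^q}\lesssim\|\eps_1(0)\|_2$ for every admissible pair. Now write
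\begin{equation}\label{eq:ell}
(D_Q-\alpha_2)\eps=\eps_1+\alpha_1\phi+\alpha_2Q .
\end{equation}
We may assume $\|\eps\|_2\leq1$, so that $|\alpha_1|\lesssim1$ and $0\leq\alpha_2\leq c$. For $2\leq q<\infty$, H\"older's inequality gives
\[
\alpha_2Q\leq\frac QS(\ch r-1)^{\frac12-\frac1q}\|\eps\|_2\|\eps\|_q\lesssim e^{-(\frac12+\frac1q)r}\|\eps\|_q .
\]
Therefore $\|\alpha_1\phi+\alpha_2Q\|_q\lesssim\|\eps\|_q$. From \eqref{eq:ell} and Lemma~\ref{lem:Hardy}(b) we obtain
\[
\|\eps_1\|_2\lesssim\|\eps\|_{H^1_m},\qquad\|\eps\|_{W^{1,q}_m}\lesssim\|\eps_1\|_q+\|\eps\|_q ,
\]
and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Together, \eqref{eq:A} and \eqref{eq:B} give
\[
\int_I(Y+Z)\,dt\leq C(\E+\E^{3/2})+C\sqrt\tau\int_I(Y+Z)\,dt
\]
for every compact $I$, with $C=C(m)\geq1$. For $\tau\leq\tau_0:=(2C)^{-2}$ the last term is absorbed. Let $I$ increase to $\R$ and apply Lemma~\ref{lem:scat}.
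\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
A scattering solution tends to zero in $L^\infty$. Conversely, suppose that $\|\eps(t)\|_\infty\leq\delta_0\leq1$ for $t\geq T$. For these times $Z\lesssim\|\eps\|_4^4+\|\eps\|_6^6\lesssim\delta_0Y$. If $\delta_0$ is small, depending only on $m$, then \eqref{eq:B} gives $\int_IY\,dt\lesssim\E+\E^{3/2}$ for every compact $I\subset[T,\infty)$. Now apply Lemma~\ref{lem:scat}.
\end{proof}

\appendix
\section{Global well-posedness}\label{app}
\begin{proof}[Proof of Theorem~\ref{thm:critical}(a)]
We show that $\eps\mapsto\U(Q+\eps)$ maps bounded sets of $H^1_m$ to bounded sets. Let $\|\eps\|_{H^1_m}\leq R$, and allow constants to depend on $R$. Then $\eta$ is bounded in $H^1_m$, $c\alpha$ in $L^2\cap L^\infty$, and $\U$ in $L^2$. By Fubini's theorem and $Q\lesssim r$,
\[
\int_0^\infty c^2|\alpha|\,dr\lesssim\int_0^1\frac{|\eta|}r\,dr+\|\eta\|_2\lesssim\|\eps\|_\infty+\|c\eps\|_2^2+\|\eta\|_2\lesssim1 .
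\]
Since $|\U'-\eta'|\lesssim c^2|\alpha|$, it follows that $\U$ and $\mathcal W$ are bounded functions. Moreover
\[
|\U'\phi|\lesssim|\eta'|+c|\alpha|(1+c|\eps|),\qquad |\U\phi'|+|c\,\U\phi|\lesssim|\U|(1+|\eps'|+c|\eps|),
\]
and both right-hand sides are bounded in $L^2$. This proves the claim. The map is a real polynomial, so it is also Lipschitz on bounded sets. The same is then true of its nonlinear part $N_0$, and of $N$.

The operator $D_Q^*D_Q$ has form domain $H^1_m$, so its unitary group is bounded and strongly continuous on that space. Picard iteration for \eqref{eq:eps} gives a unique local solution in $C_tH^1_m$, with a lifespan depending only on $\|\eps_0\|_{H^1_m}$.

The function $\eps_1\in C_tL^2$ solves \eqref{eq:eps1} in distributions on $r>0$. Because $C_c^\infty(0,\infty)$ is a core for $\RQ$, it also solves the corresponding Duhamel equation. As $\mathcal W$ is real and bounded, $\E=\|\eps_1\|_2^2$ is conserved. Lemma~\ref{lem:energy} now bounds $\|\eps(t)\|_{H^1_m}^2$ by $C\E$, and the solution is global.
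\end{proof}

\end{document}
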